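\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Skew-symmetric degeneracy loci]
{A short proof of the nonemptiness of skew-symmetric degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham proved that if a rank $N$ vector bundle $V$ on a complex
projective scheme $X$ carries a skew-symmetric form of constant rank
$r>0$ with values in a line bundle $L$, and $\Lambda^2V^*\otimes L$ is
ample, then $\dim X\le 2(N-r)$.  We give a short algebraic proof.  The
pairs of lines in $V$ on which the form is nonzero make up an affine
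variety.  This variety is a bundle of affine spaces over a projective
variety, and the theorem is the statement that the base has dimension
at most that of the fiber.  No Lefschetz theorem or other topological
input is needed.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a new proof of Graham's nonemptiness theorem for
skew-symmetric degeneracy loci \cite{Gra2}.  The theorem is the
skew-symmetric counterpart of a result of Lazarsfeld
\cite[Theorem 2.2]{Laz} on bundle maps of constant rank.  The symmetric
counterpart is due to Ilic and Landsberg \cite{IL} and Graham
\cite{Gra1}.  Related connectedness and Lefschetz theorems were proved
by Tu \cite{Tu} and Debarre \cite{Deb}.

A special case conveys the content of the theorem.

\begin{Thm}[Graham]\label{t.matrices}
Let $X$ be a closed subscheme of the projective space of skew-symmetric
$N\times N$ complex matrices.  If all points of $X$ have the same rank
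$r$, then $\dim X\le 2(N-r)$.
\end{Thm}

The general statement, \cite[Theorem 1.3]{Gra2}, is the following.

\begin{Thm}[Graham]\label{t.main}
Let $V$ be a vector bundle of rank $N$ and $L$ a line bundle on a
complex projective scheme $X$ of dimension $d$, with
$\Lambda^2V^*\otimes L$ ample.  Let $r>0$ be even, and let $\omega$ be
an $L$-valued skew-symmetric form on $V$ whose rank is everywhere at
most $r$.  If the rank is everywhere equal to $r$, then
$d\le 2(N-r)$.  In other words, if $d>2(N-r)$, then $\omega$ has rank
at most $r-2$ at some point of $X$.
\end{Thm}

The two formulations agree because the rank of a skew-symmetric form
is even.  Theorem \ref{t.matrices} is the case where $V$ is trivial and
$L=\OO_X(1)$.

The only earlier proof known to us is Graham's.  Write $K$ for the
radical of $\omega$ and $W=V/K$.  Graham shows that the variety of
non-isotropic $2$-planes in $V$ is affine, so that its homology
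vanishes in high degrees by Morse theory.  Most of the work goes into
finding a homology group that does not vanish.  This involves projecting
to the Grassmann bundle of $W$, computing the Poincar\'e polynomials of
the ordinary and isotropic Grassmannians, passing to bundles by means
of Leray's theorem and the connectedness of the conformal symplectic
group, and applying a Gysin sequence over a possibly singular base.

We replace $2$-planes by ordered pairs of lines, and consider
\begin{equation}\label{e.T}
T=\{(x,[u],[v])\in \PP(V)\times_X\PP(V)\ |\ \omega_x(u,v)\ne0\}.
\end{equation}
This variety is still affine.  Its advantage is that once the line
spanned by $u$ in $W_x$ is fixed, each of $[u]$ and $[v]$ ranges over
an affine space.  Thus $T$ is a bundle over the projective variety
$\PP(W)$ with fiber $\A^{N-r}\times\A^{N-1}$, and none of the
computations above is needed.  The total space of such a bundle can be
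affine only if the base has dimension at most that of the fiber.  So
$$
d+r-1\le (N-r)+(N-1),
$$
which is the theorem.

Several ingredients come from earlier work.  The use of affine space
bundles with affine total space to exploit ampleness goes back to
Sommese \cite{Som} and Lazarsfeld \cite{Laz}, and the comparison with
$\PP(W)$ is modeled on Lazarsfeld's treatment of maps of constant rank.
His theorem, applied to $V\to V^*\otimes L$, gives the same bound under
the stronger hypothesis that $V^*\otimes V^*\otimes L$ is ample.  We
follow \cite{IL} and \cite{Gra2} in viewing the form as a section of an
ample line bundle and in projecting from its radical.  What we add is
the observation that ampleness of the summand $\Lambda^2V^*\otimes L$
already makes $T$ affine.  We also use the polynomial de Rham complex in
place of Morse theory, so that the proof rests only on basic facts
about coherent cohomology.

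The paper is organized as follows.  Section \ref{s.prelim} proves the
inequality between base and fiber.  Section \ref{s.main} proves Theorem
\ref{t.main} and extends it to $q$-ample bundles.  Section
\ref{s.example}, which is independent of the rest, gives an example
concerning a different weakening of ampleness proposed in \cite{Gra2}.

\medskip

{\em Conventions and notation.}  We work over $\CC$, although the proof
is valid over any algebraically closed field of characteristic zero.
Varieties are reduced and irreducible.  We write $\PP(E)$ for the
bundle of lines in a vector bundle $E$, so $E$ is ample when
$\OO_{\PP(E^*)}(1)$ is.  Pullbacks of bundles from $X$ are denoted by
the same letters as the bundles.  Results of \cite{Gra2} are quoted
from its 2003 arXiv version.

\section{Preliminaries}\label{s.prelim}
We use three standard facts about a quasi-coherent sheaf on a
noetherian separated scheme.  Its cohomology vanishes above the
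dimension of its support; its higher cohomology vanishes if the scheme
is affine; and its cohomology is unchanged by pushing forward along an
affine morphism \cite[III.2.7, III.3.5, Ex.~III.4.1]{Har}.  We claim no
novelty for the two statements of this section, but we prove both.

\begin{Lemma}\label{l.top}
A projective variety $Y$ of dimension $n$ has a line bundle $M$ with
$H^n(Y,M)\ne0$.
\end{Lemma}

\begin{proof}
A general linear projection gives a finite surjection $f:Y\to\PP^n$.
The coherent sheaf $F=f_*\OO_Y$ has positive rank, so a high twist of
its dual has a nonzero section.  Hence for $a\gg0$ there is a nonzero
map $F(-a)\to\OO(-n-1)$.  The functor $H^n(\PP^n,-)$ is right exact,
and it kills the cokernel of this map, which is supported in dimension
less than $n$.  Therefore $H^n(Y,f^*\OO(-a))=H^n(\PP^n,F(-a))$ surjects
onto $H^n(\PP^n,\OO(-n-1))=\CC$.
\end{proof}

Call a morphism $p:T\to Y$ an {\em $\A^m$-bundle} if $Y$ is covered by
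Zariski open sets $Y_0$ such that $p^{-1}(Y_0)\cong Y_0\times\A^m$ over
$Y_0$.  No condition is imposed on the transition maps.

\begin{Prop}\label{p.bound}
Let $p:T\to Y$ be an $\A^m$-bundle over a projective variety.  If $T$
is affine, then $\dim Y\le m$.
\end{Prop}

\begin{proof}
Differentiation along the fibers gives a complex with $\OO_Y$-linear
maps
\begin{equation}\label{e.derham}
0\to\OO_Y\to p_*\OO_T\to p_*\Omega^1_{T/Y}\to\cdots\to
p_*\Omega^m_{T/Y}\to0 .
\end{equation}
Locally on $Y$, it is the tensor product over $\CC$ of $\OO_Y$ with the
complex of polynomial forms on $\A^m$, augmented by $\CC$.  It is
therefore exact, by the Poincar\'e lemma for polynomial forms.
(If $\delta$ is the exterior derivative and $\iota$ is contraction with
the Euler vector field, then $\delta\iota+\iota\delta$ is
multiplication by $a+j$ on $j$-forms whose coefficients are homogeneous
of degree $a$.)

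Let $M$ be a line bundle on $Y$.  Tensoring \eqref{e.derham} with $M$
gives a resolution of $M$ by the sheaves
$p_*(\Omega^j_{T/Y}\otimes p^*M)$, $0\le j\le m$.  These have no higher
cohomology, because $p$ is an affine morphism and $T$ is affine.  Hence
$H^i(Y,M)=0$ for $i>m$, and Lemma \ref{l.top} gives $\dim Y\le m$.
\end{proof}

\begin{Rem}\label{r.top}
Graham's proof uses the theorem that a complex affine variety of
dimension $k$ has no homology in degrees above $k$ (see
\cite[pp.~24--25]{GM}).  If one grants this theorem, the whole section
can be replaced by one sentence: with $n=\dim Y$, contractibility of
the fibers gives $H_{2n}(T;\QQ)\cong H_{2n}(Y;\QQ)\ne0$, so
$2n\le \dim T=n+m$.
\end{Rem}

\section{Proofs of the main results}\label{s.main}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.main}
Suppose that $\omega$ has constant rank $r$.  Ampleness is preserved by
restriction to closed subschemes, so after passing to a reduced
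irreducible component of dimension $d$ we may assume that $X$ is a
variety.  Then the kernel $K$ of $\omega:V\to V^*\otimes L$ is a
subbundle of rank $N-r$.  Put $W=V/K$ and $Y=\PP(W)$.  Since $r>0$,
this is a projective variety of dimension $d+r-1$.  Let $T$ be the open
subvariety \eqref{e.T} of $\PP(V)\times_X\PP(V)$.

\medskip

{\em Step 1: $T$ is affine.}  The form $\omega$ is a section of the
line bundle $H=\OO_{\PP(\Lambda^2V)}(1)\otimes L$.  Under the
identification $\PP(\Lambda^2V)=\PP(\Lambda^2V\otimes L^*)$, this is
$\OO_{\PP(\Lambda^2V\otimes L^*)}(1)$, which is ample by hypothesis.
Hence the locus
$$
A=\{(x,[\eta])\in\PP(\Lambda^2V)\ |\ \omega_x(\eta)\ne0\}
$$
is affine.  It is thus enough to show that
$$
g:T\to A,\qquad (x,[u],[v])\mapsto(x,[u\wedge v]),
$$
is an affine morphism.  Let $X_0\subset X$ be an affine open set over
which $V$ and $L$ are trivial, and let $A_0$ and $T_0=g^{-1}(A_0)$ be
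the parts of $A$ and $T$ lying over $X_0$.  They are the nonvanishing
loci of a section of $\OO(1)$ on $X_0\times\PP(\Lambda^2\CC^N)$ and of
a section of $\OO(1,1)$ on $X_0\times\PP^{N-1}\times\PP^{N-1}$,
respectively.  These line bundles are ample on schemes projective over
the affine scheme $X_0$, so $A_0$ and $T_0$ are affine.  As the sets
$A_0$ cover $A$, the morphism $g$ is affine.

\medskip

{\em Step 2: $T$ is an $\A^m$-bundle over $Y$, with $m=(N-r)+(N-1)$.}
If $\omega_x(u,v)\ne0$ then $u\notin K_x$, so there is a morphism
$$
p:T\to Y,\qquad (x,[u],[v])\mapsto(x,[u\bmod K_x]).
$$
Over a small enough neighborhood $Y_0$ of any point of $Y$, we can
trivialize $L$, choose a frame $k_1,\dots,k_{N-r}$ of $K$, and choose a
section $u_0$ of $V$ whose image in $W$ generates the tautological line
bundle.  Since $u_0$ is nowhere in $K$, the linear form
$\omega(u_0,\cdot)$ is nowhere zero.  After shrinking $Y_0$, we can
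therefore choose a frame $v_0,\dots,v_{N-1}$ of $V$ with
$\omega(u_0,v_0)=1$ and $\omega(u_0,v_j)=0$ for $j\ge1$.  Then
$$
Y_0\times\A^{N-r}\times\A^{N-1}\to p^{-1}(Y_0),\qquad
(y,a,b)\mapsto
\Bigl(\Bigl[u_0+\sum_{i=1}^{N-r} a_ik_i\Bigr],
\Bigl[v_0+\sum_{j=1}^{N-1}b_jv_j\Bigr]\Bigr),
$$
with all sections evaluated at $y$, is an isomorphism over $Y_0$.
Indeed, given a point $([u],[v])$ of $p^{-1}(Y_0)$, there is a unique
scaling of $u$ with $u\equiv u_0\bmod K$.  We then have
$\omega(u_0,v)=\omega(u,v)\ne0$, so there is a unique scaling of $v$
with $\omega(u_0,v)=1$.  The coordinates of $u-u_0$ and $v-v_0$ in our
frames are regular functions on $p^{-1}(Y_0)$, and together with $p$
they give the inverse map.

\medskip

Proposition \ref{p.bound} now gives $d+r-1\le(N-r)+(N-1)$, that is,
$d\le2(N-r)$. \qed

\subsection{Generalization to $q$-ample bundles}\label{ss.q}
Following Sommese \cite{Som}, call a vector bundle $E$ {\em $q$-ample}
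if some positive power of $\OO_{\PP(E^*)}(1)$ is globally generated and
defines a morphism whose fibers have dimension at most $q$.  The case
$q=0$ is ampleness.  The next bound, which is also contained in
\cite[Section 3.2]{Gra2}, follows from the same argument.

\begin{Thm}\label{t.q}
In Theorem \ref{t.main}, suppose only that $\Lambda^2V^*\otimes L$ is
$q$-ample.  If $\omega$ has constant rank $r$, then $d\le2(N-r)+q$.
\end{Thm}

\begin{proof}
We may again assume that $X$ is a variety.  In Section \ref{ss.main}
the ampleness hypothesis served only to show that $A$ is affine.  Now
let $\phi:\PP(\Lambda^2V)\to\PP^l$ be the morphism, with fibers of
dimension at most $q$, defined by a suitable power $H^{\otimes k}$.
The section $\omega^{\otimes k}$ is the pullback of a linear form, so
$A=\phi^{-1}(\A^l)$.  The functors $R^i\phi_*$ vanish on coherent
sheaves for $i>q$ \cite[III.11.2]{Har}.  Hence coherent sheaves on $A$
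have no cohomology above degree $q$.  Passing to direct limits, the
same holds for quasi-coherent sheaves on $A$, and thus on $T$, since
$g$ is affine.  The resolution in the proof of Proposition
\ref{p.bound} then shows that $H^i(Y,M)=0$ for all line bundles $M$ and
all $i>m+q$.  By Lemma \ref{l.top}, $d+r-1\le m+q$.
\end{proof}

\section{Example: A bundle of defect zero}\label{s.example}
Theorem 1.4 of \cite{Gra2} asserts the bound $d\le2(N-r)+e$, where $e$
is the {\em defect} of $\Lambda^2V^*\otimes L$.  To compute $e$, one
takes a morphism $\phi$ on $\PP(\Lambda^2V)$ defined by a power of $H$,
divides $\PP(\Lambda^2V)$ into subvarieties on which $\phi$ has
constant fiber dimension, and maximizes the fiber dimension minus the
codimension.  We have stated Theorem \ref{t.q} for $q$-ample bundles
because, with this definition of $e$, the assertion needs a correction.

Let $X=\PP^5$, $L=\OO$ and $V=\OO^{2}\oplus\OO(-1)^{2}$, and let
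$\omega$ be pulled back from the determinant form on $\OO^2$.  Then
$d=5$, $N=4$, and $\omega$ has constant rank $r=2$.  The bundle
$\Lambda^2V=\OO\oplus\OO(-1)^4\oplus\OO(-2)$ is a subbundle of a
trivial bundle: its fiber over $[x]$ consists of the vectors
$$
(t,\ w_1x,\dots,w_4x,\ w_5\,x^2)\in\CC\oplus(\CC^6)^4\oplus S^2\CC^6,
\qquad t,w_1,\dots,w_5\in\CC .
$$
This defines a morphism $\phi$ from the $10$-dimensional variety
$\PP(\Lambda^2V)$ to a projective space, with $\phi^*\OO(1)=H$.  It
contracts the section $\Sigma=\{w=0\}\cong\PP^5$ to a point.  It is
injective off $\Sigma$, since $[x]$ can be recovered as soon as some
$w_i$ is nonzero.  Thus $e=\max(0-0,\,5-5)=0$, and yet
$d=5>4=2(N-r)+e$.

The reason is that the defect can grow under restriction.  The argument
of \cite{Gra2} takes place on the Grassmann bundle of $2$-planes in
$V$, and the bound it yields involves the defect of the restriction of
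$H$ to that bundle.  In our example $\Sigma$ has codimension $4$ there,
so that defect is $1$.  Ampleness and $q$-ampleness do pass to closed
subvarieties, so this point does not affect Graham's proofs of Theorems
\ref{t.main} and \ref{t.q}.

\end{document}
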